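\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb, amsmath, cite}

\newcommand{\Yh}{\hat{Y}_r}
\newcommand{\bYh}{\hat{\mathbf{Y}}_r}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[1]

\begin{document}
\title{A short proof of the compress and forward rate regions for bi-directional relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Devroye, Mitran and Tarokh obtained achievable rate regions for two terminals that exchange messages through a half-duplex relay. Their main result, the region for three phase Compress and Forward relaying, was proved with Marton's broadcast code, two layers of binning and the Markov lemma. We give a short, self-contained proof that uses none of these. Adding the constraints of the region in pairs shows that it is enough for the relay to send one codeword indexed by one compression index. The resulting code is analyzed with the law of large numbers, Markov's inequality and the inequality $(1-D)^2\geq 0$. The same code gives the two phase region. With one layer of superposition it also gives both Mixed Forward regions, without Gel'fand-Pinsker coding. The proofs apply directly in Gaussian noise.
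\end{abstract}

\section{Introduction}

Two terminals $a$ and $b$ each hold a message intended for the other, and a relay $r$ is available to help. No node can listen while it transmits. Kim, Devroye, Mitran and Tarokh \cite{KDMT} studied two schedules for this network:
\begin{enumerate}
\item \emph{Multiple Access Broadcast} (MABC): the terminals transmit together, and then the relay transmits.
\item \emph{Time Division Broadcast} (TDBC): $a$, $b$ and $r$ transmit in turn, so each terminal overhears the other.
\end{enumerate}
For each schedule they gave a region for \emph{Compress and Forward} (CF), where the relay decodes nothing, and one for \emph{Mixed Forward}, where it decodes only the message of $a$. We regard the CF TDBC region \cite[Theorem 12]{KDMT} as their main theorem. Its proof divides the relay's phase in two. The first part carries bin indices with Marton's code \cite{Marton}, and the second carries a common codeword. The two mixed regions are proved with Gel'fand-Pinsker coding \cite{GP}.

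Much is known about the ingredients of such proofs. CF relaying goes back to Cover and El Gamal \cite{CEG}. Tuncel \cite{Tuncel} showed how to serve receivers with different side information without binning, by giving each source word its own channel codeword. Schnurr, Oechtering and Sta\'nczak \cite{Schnurr} used such a code for the MABC protocol, and theirs is the closest code to ours. Binning is also absent from the multi-block schemes of \cite{NNC,Zhong}, which allow direct links. The Markov lemma can be avoided with the likelihood encoder, analyzed through soft covering by Song, Cuff and Poor \cite{SCP} and through Jensen's inequality by Yassaee, Aref and Gohari \cite{YAG}. It can also be avoided with the Poisson matching lemma \cite{LA}, on which Liu and Li \cite{LL} build a coding theorem for general acyclic networks. For a broadcast channel in which one receiver knows the other's message, superposition coding is the method of Kramer and Shamai \cite{KS}.

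In this paper we prove all four regions in full. The main step is to notice that the constraints produced by the Marton and Gel'fand-Pinsker codes in \cite{KDMT} imply those of much plainer codes. We have not seen this observed before. It removes the need to analyze those two constructions by any method. For the code that remains we borrow the encoder and the idealized distribution of \cite{SCP}. Only a one-sided comparison with that distribution is needed, and we prove it in a few lines. No coding theorem, covering lemma or typicality lemma is quoted. Table \ref{tab:compare} compares the two proofs of the main theorem.

Section \ref{sec:prelim} fixes notation, states the regions and proves two lemmas. Section \ref{sec:regions} derives the regions, and Section \ref{sec:gauss} treats Gaussian noise. The whole proof of the main theorem consists of Lemmas \ref{lem:test} and \ref{lem:plant}, Theorem \ref{thm:cf} and the computation \eqref{eq:add}.

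\begin{table}
\caption{Two proofs of the CF TDBC region}
\label{tab:compare}
\centering
\begin{tabular}{c||c|c}
\hline
 & Proof in \cite{KDMT} & This paper\\
\hline
Codebooks & 7 & 4\\
Partitions into bins & 4 & none\\
Relay broadcast & Marton code and common codeword & one codeword\\
Quoted lemmas & covering, mutual covering, Markov & none\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and Definitions}

The channel is memoryless, alphabets are finite until Section \ref{sec:gauss}, and logarithms are in base 2. A block of $n$ channel uses is divided into phases, and the fraction taken by phase $\ell$ tends to $\Delta_\ell$. The \emph{uplink} phases, in which the relay listens, come first. In the \emph{downlink} phases only the relay transmits. The messages $W_a,W_b$ are independent and uniform on sets of sizes $\lfloor 2^{nR_a}\rfloor$ and $\lfloor 2^{nR_b}\rfloor$. The pair $(R_a,R_b)$ is achievable if there are deterministic codes with which both terminals recover the other's message with probability tending to 1. Regions are closures of sets of achievable pairs.

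Let $Q$ be a time-sharing variable. To each phase $\ell$ we attach a law of the form
\begin{align*}
\text{uplink:}\quad & p(q)\,p^{(\ell)}(x_a|q)\,p^{(\ell)}(x_b|q)\,p^{(\ell)}(y_a,y_b,y_r|x_a,x_b)\,p^{(\ell)}(\hat y_r|y_r,q),\\
\text{downlink:}\quad & p(q)\,p^{(\ell)}(u,x_r|q)\,p^{(\ell)}(y_a,y_b|x_r).
\end{align*}
The factors producing $y_a,y_b,y_r$ are the channel, $\Yh$ is the relay's description of $Y_r$, and $U$ is an optional auxiliary variable. A variable that does not occur in a phase is constant there. This includes the input of a listening node and the output of a transmitting one. We write $I_\ell$ for mutual information in phase $\ell$, and put
\[
J(A;B|C):=\sum_\ell \Delta_\ell\, I_\ell(A;B|C,Q),\qquad O_t:=(X_t,Y_t)\quad (t=a,b).
\]
Thus $O_t$ is everything that terminal $t$ sends or hears. Boldface letters are sequences of length $n$. Under their \emph{reference law}, also written $p$, different times are independent and each has the law of its phase.

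The variables $\Yh$ and $X_r$ occur in different phases, so $J(\Yh,X_r;O_t)=J(\Yh;O_t)+J(X_r;Y_t)$. The Markov chain $O_t\to(Y_r,Q)\to\Yh$ gives $J(Y_r;\Yh)=J(\Yh;O_t)+J(Y_r;\Yh|O_t)$. Subtracting, we get
\begin{equation}
J(\Yh,X_r;O_t)-J(Y_r;\Yh)=J(X_r;Y_t)-J(Y_r;\Yh|O_t).\label{eq:id}
\end{equation}

\subsection{Previous results}

The following are the statements to be proved, with references to the arXiv version of \cite{KDMT}. There $|\mathcal{Q}|$ is bounded by a constant in each theorem. We allow any finite $Q$.

\begin{theorem}[CF MABC, {\cite[Theorem 5]{KDMT}}]
\label{thm:mabc}
Let the law of phase 2 be independent of $Q$. The pair $(R_a,R_b)$ is achievable if
\[
R_a<\Delta_1 I_1(X_a;\Yh|X_b,Q),\qquad R_b<\Delta_1 I_1(X_b;\Yh|X_a,Q),
\]
and $\Delta_1 I_1(Y_r;\Yh|X_t,Q)<\Delta_2 I_2(X_r;Y_t)$ for $t=a,b$.
\end{theorem}

\begin{theorem}[CF TDBC, the main theorem, {\cite[Theorem 12]{KDMT}}]
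\label{thm:main}
Let $a$ transmit in phase 1, $b$ in phase 2, and the relay in phases 3 and 4. Let phase 3 have auxiliary variable $(U_a,U_b)$, let the law of phase 4 be independent of $Q$, and let $0<\alpha_a,\alpha_b<1$. The pair $(R_a,R_b)$ is achievable if
\begin{equation}
R_a<\Delta_1 I_1(X_a;\Yh,Y_b|Q),\qquad R_b<\Delta_2 I_2(X_b;\Yh,Y_a|Q),\label{eq:rates}
\end{equation}
and, with $T_\ell:=\Delta_\ell I_\ell(Y_r;\Yh|Q)$,
\begin{align}
\alpha_aT_1&<\Delta_3 I_3(U_a;Y_b|Q),\label{eq:c1}\\
\alpha_bT_2&<\Delta_3 I_3(U_b;Y_a|Q),\label{eq:c2}\\
\alpha_aT_1+\alpha_bT_2&<\Delta_3\big[I_3(U_a;Y_b|Q)+I_3(U_b;Y_a|Q)-I_3(U_a;U_b|Q)\big],\label{eq:c3}\\
(1-\alpha_a)T_1+\Delta_2 I_2(Y_r;\Yh|X_b,Q)&<\Delta_4 I_4(X_r;Y_b)+\Delta_1 I_1(\Yh;Y_b|Q),\label{eq:c4}\\
(1-\alpha_b)T_2+\Delta_1 I_1(Y_r;\Yh|X_a,Q)&<\Delta_4 I_4(X_r;Y_a)+\Delta_2 I_2(\Yh;Y_a|Q).\label{eq:c5}
\end{align}
\end{theorem}

\begin{theorem}[Mixed Forward, {\cite[Theorems 8 and 14]{KDMT}}]
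\label{thm:mixed}
Let the single downlink phase $d$ have auxiliary variable $(U_r,U_b)$, and put
\begin{align*}
\Gamma_a&:=\Delta_d\min\{I_d(U_r,U_b;Y_a|Q),\ I_d(U_b;U_r,Y_a|Q)\},\\
\Gamma_b&:=\Delta_d\big[I_d(U_r;Y_b|Q)-I_d(U_r;U_b|Q)\big].
\end{align*}
(i) In the MABC protocol ($d=2$), the pair $(R_a,R_b)$ is achievable if
\begin{gather*}
R_a<\min\{\Delta_1I_1(X_a;Y_r|Q),\ \Gamma_b\},\qquad R_b<\Delta_1I_1(X_b;\Yh|X_a,Q),\\
\Delta_1I_1(Y_r;\Yh|X_a,Q)<\Gamma_a.
\end{gather*}
(ii) In the TDBC protocol ($d=3$), let phase 1 be independent of $Q$ and have constant $\Yh$. The pair is achievable if
\begin{gather*}
R_a<\min\{\Delta_1I_1(X_a;Y_r),\ \Delta_1I_1(X_a;Y_b)+\Gamma_b\},\qquad R_b<\Delta_2I_2(X_b;\Yh,Y_a|Q),\\
\Delta_2I_2(Y_r;\Yh|Y_a,Q)<\Gamma_a.
\end{gather*}
\end{theorem}

\subsection{Compress and Forward using likelihood ratios}

Fix $\epsilon>0$. Every decoder below uses the classical threshold test \cite{Shannon}. We say that $\mathbf{A}$ \emph{passes against} $\mathbf{B}$ \emph{given} $\mathbf{C}$ if
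\[
\frac{p(\mathbf{A}|\mathbf{B},\mathbf{C},\bQ)}{p(\mathbf{A}|\mathbf{C},\bQ)}>2^{n(J(A;B|C)-\epsilon)}.
\]
An undefined ratio is read as 0. Except for one test in the Appendix, $\mathbf{C}$ is absent.

\begin{lemma}
\label{lem:test}
(a) Under the reference law, the test is passed with probability tending to 1.
(b) If the conditional law of $\mathbf{A}$ given $(\mathbf{B},\mathbf{C},\bQ)$ is $p(\cdot|\mathbf{C},\bQ)$, the test is passed with probability at most $2^{-n(J(A;B|C)-\epsilon)}$.
\end{lemma}

\begin{IEEEproof}
In (a), the logarithm of the ratio is a sum of terms that are i.i.d.\ within each phase. Divided by $n$, it tends in probability to $J(A;B|C)$. In (b), the ratio has mean at most 1, and Markov's inequality applies.
\end{IEEEproof}

We now describe how the relay compresses. Let $Z$ be any collection of random variables that includes $(\bQ,\bY_r)$, where this pair has its reference law. Put
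\[
M:=\big\lceil 2^{n(J(Y_r;\Yh)+2\epsilon)}\big\rceil,\qquad
L_k:=\frac{p(\bYh(k)|\bY_r,\bQ)}{p(\bYh(k)|\bQ)}\quad(1\le k\le M).
\]
Given $Z$, consider two ways to generate the words $\bYh(1),\dots,\bYh(M)$ and an index $K$.
\begin{itemize}
\item \emph{Actual law $P$.} Draw the words independently from $p(\cdot|\bQ)$. Then choose $K=k$ with probability proportional to $L_k$, or $K=1$ if all $L_k$ vanish. This is the likelihood encoder.
\item \emph{Planted law $P^*$.} Choose $K$ uniformly. Then, independently, draw $\bYh(K)$ from $p(\cdot|\bY_r,\bQ)$ and each other word from $p(\cdot|\bQ)$.
\end{itemize}
Any later variables, such as the downlink outputs, are generated from these by the same rule under both laws.

\begin{lemma}
\label{lem:plant}
If events $G=G_n$ satisfy $P^*(G)\to1$, then $P(G)\to1$.
\end{lemma}

\begin{IEEEproof}
Let $D:=\frac1M\sum_kL_k$. Given $Z$, the outcome $(\bYh(1),\dots,\bYh(M),k)$ has mass $\prod_jp(\bYh(j)|\bQ)$ multiplied by $L_k/M$ under $P^*$, and by $L_k/(MD)$ under $P$ if $D>0$. Hence $P^*$ has density $D$ with respect to $P$.

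Under $P^*$ the triple $(\bQ,\bY_r,\bYh(K))$ has the reference law. By the law of large numbers we may therefore shrink $G$ so that $L_K\le 2^{n(J(Y_r;\Yh)+\epsilon)}\le 2^{-n\epsilon}M$ on $G$. Also under $P^*$, each $L_k$ with $k\ne K$ has mean 1 given $(Z,K)$. Thus $E^*[D1_G]\le 2^{-n\epsilon}+1$. Since $1\ge 2D-D^2$,
\[
P(G)\ge E\big[(2D-D^2)1_G\big]=2P^*(G)-E^*[D1_G]\ge 2P^*(G)-1-2^{-n\epsilon}\to1.
\]
\end{IEEEproof}

\section{Rate regions for the Compress and Forward and Mixed schemes}
\label{sec:regions}

We first give a CF code that works for any schedule, and a variant for mixed relaying. We then check that the hypotheses of Theorems \ref{thm:mabc}--\ref{thm:mixed} imply the conditions these codes need.

\subsection{Codes common to both protocols}

\begin{theorem}
\label{thm:cf}
The pair $(R_a,R_b)$ is achievable, with a relay that uses neither terminal's codebook, if
\[
R_a<J(X_a;\Yh,O_b),\qquad R_b<J(X_b;\Yh,O_a),
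\]
and $J(Y_r;\Yh|O_t)<J(X_r;Y_t)$ for $t=a,b$.
\end{theorem}

\begin{IEEEproof}
Choose $\epsilon$ so that all four inequalities hold with slack greater than $3\epsilon$.

\emph{Random code generation:} Draw $\bQ$. Given $\bQ$, draw the following words independently from their reference laws: $\bX_a(w)$ for each message of $a$, $\bX_b(w)$ for each message of $b$, and $\bYh(k)$ and $\bX_r(k)$ for $1\le k\le M$.

\emph{Encoding:} Terminal $t$ sends $\bX_t(W_t)$. When the uplink ends, the relay chooses $K$ with the likelihood encoder and sends $\bX_r(K)$.

\emph{Decoding:} Terminal $b$ looks for a unique $k$ such that $(\bYh(k),\bX_r(k))$ passes against $\bO_b$. It then looks for a unique $w$ such that $\bX_a(w)$ passes against $(\bYh(k),\bO_b)$. Terminal $a$ acts symmetrically.

\emph{Error analysis:} Let $Z$ consist of $\bQ$, the messages, all words other than the $\bYh(k)$, and the uplink outputs. By Lemma \ref{lem:plant} it suffices to show that decoding succeeds with probability tending to 1 under $P^*$. Work under $P^*$, where $K$ is independent of $Z$, and condition on $(W_a,W_b,K)$. Then
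\[
\big(\bQ,\ \bX_a(W_a),\ \bX_b(W_b),\ \bY_r,\ \bYh(K),\ \bX_r(K),\ \bY_a,\ \bY_b\big)
\]
has exactly the reference law, and given $\bQ$ all other words are independent of this tuple.

By Lemma \ref{lem:test}(a), the true candidates $K$ and $W_a$ pass at $b$ with probability tending to 1. By Lemma \ref{lem:test}(b), the probability that some $k\ne K$ passes, or that some $w\ne W_a$ passes against $(\bYh(K),\bO_b)$, is at most
\[
(M-1)\,2^{-n(J(\Yh,X_r;O_b)-\epsilon)}+2^{nR_a}\,2^{-n(J(X_a;\Yh,O_b)-\epsilon)}.
\]
By \eqref{eq:id} the first term is at most $2^{-n(J(X_r;Y_b)-J(Y_r;\Yh|O_b)-3\epsilon)}$. Both terms therefore tend to 0, and the same holds at $a$.

Finally, realize the relay's random choice with an independent uniform variable. Under $P$, some value of this variable, $\bQ$ and the codebooks has error probability no larger than the average. Fixing that value gives a deterministic code.
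\end{IEEEproof}

\begin{theorem}
\label{thm:mf}
The pair $(R_a,R_b)$ is achievable, with a relay that does not use the codebook of $b$, if for some $\sigma\ge0$
\begin{gather*}
R_a<J(X_a;Y_r),\qquad R_a+\sigma<J(X_a;O_b)+J(U;Y_b),\qquad R_b<J(X_b;\Yh,O_a),\\
J(Y_r;\Yh|O_a)<\min\{J(X_r;Y_a),\ \sigma+J(X_r;Y_a|U)\}.
\end{gather*}
\end{theorem}

\begin{remark}
Theorem \ref{thm:mf} is needed only for the mixed regions. Its code is the one above with the relay's words grouped around cloud centers. The proof is in the Appendix.
\end{remark}

\subsection{MABC Protocol}

\begin{IEEEproof}[Proof of Theorem \ref{thm:mabc}]
In phase 1 we have $O_t=X_t$, and $X_a,X_b$ are independent given $Q$. Hence
\begin{gather*}
J(X_a;\Yh,O_b)=\Delta_1I_1(X_a;\Yh|X_b,Q),\qquad J(Y_r;\Yh|O_b)=\Delta_1I_1(Y_r;\Yh|X_b,Q),\\
J(X_r;Y_b)=\Delta_2I_2(X_r;Y_b),
\end{gather*}
and likewise with $a$ and $b$ exchanged. The hypotheses are thus those of Theorem \ref{thm:cf}.
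\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:mixed}(i)]
Take $U=U_r$ and $\sigma=\Delta_dI_d(U_r;U_b|Q)$. The Markov chain $(U_r,U_b,Q)\to X_r\to Y_a$ gives
\begin{align*}
I_d(U_r,U_b;Y_a|Q)&\le I_d(X_r;Y_a|Q),\\
I_d(U_b;U_r,Y_a|Q)&=I_d(U_b;U_r|Q)+I_d(U_b;Y_a|U_r,Q)\\
&\le I_d(U_b;U_r|Q)+I_d(X_r;Y_a|U_r,Q).
\end{align*}
In either protocol, therefore,
\begin{equation}
\Gamma_a\le\min\{J(X_r;Y_a),\ \sigma+J(X_r;Y_a|U)\},\qquad \Gamma_b=J(U;Y_b)-\sigma.\label{eq:gamma}
\end{equation}
For MABC we also have $J(X_a;Y_r)=\Delta_1I_1(X_a;Y_r|Q)$ and $J(X_a;O_b)=0$. The terms involving $\Yh$ were computed above, and Theorem \ref{thm:mf} applies.
\end{IEEEproof}

\subsection{TDBC Protocol}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Here $O_b$ is $Y_b$ in phase 1 and $X_b$ in phase 2, and symmetrically for $O_a$. So \eqref{eq:rates} says that $R_a<J(X_a;\Yh,O_b)$ and $R_b<J(X_b;\Yh,O_a)$. Now add \eqref{eq:c1} to \eqref{eq:c4}. The parameter $\alpha_a$ cancels, and we obtain
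\begin{align}
J(Y_r;\Yh|O_b)&=T_1-\Delta_1I_1(\Yh;Y_b|Q)+\Delta_2I_2(Y_r;\Yh|X_b,Q)\nonumber\\
&<\Delta_3I_3(U_a;Y_b|Q)+\Delta_4I_4(X_r;Y_b)\ \le\ J(X_r;Y_b).\label{eq:add}
\end{align}
The equality uses the chain $Y_b\to(Y_r,Q)\to\Yh$ in phase 1. The last step uses $(U_a,Q)\to X_r\to Y_b$ in phase 3. In the same way, \eqref{eq:c2} and \eqref{eq:c5} give $J(Y_r;\Yh|O_a)<J(X_r;Y_a)$. Theorem \ref{thm:cf} applies.
\end{IEEEproof}

\begin{remark}
Marton's sum constraint \eqref{eq:c3} was not used. In fact the region has a plain three phase description. Fix phases 1 and 2, and let $\Delta_r=1-\Delta_1-\Delta_2$. Then \eqref{eq:c1}--\eqref{eq:c5} can be met with $\Delta_3+\Delta_4=\Delta_r$ if and only if a single relay input distribution satisfies
\begin{equation}
J(Y_r;\Yh|O_t)<\Delta_r\,I(X_r;Y_t),\qquad t=a,b.\label{eq:three}
\end{equation}
For necessity, average the input distributions of phases 3 and 4, and use \eqref{eq:add} and the concavity of mutual information. For sufficiency, use the given distribution in phase 4. In phase 3, draw $U_a,U_b$ independently from it and let a fair coin decide which of them is sent. Then $I_3(U_a;U_b|Q)=0$. Both $I_3(U_a;Y_b|Q)$ and $I_3(U_b;Y_a|Q)$ are positive, because \eqref{eq:three} forces $I(X_r;Y_t)>0$. A small $\Delta_3>0$ gives \eqref{eq:c4} and \eqref{eq:c5}, and small $\alpha_a,\alpha_b$ then give \eqref{eq:c1}--\eqref{eq:c3}.
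\end{remark}

\begin{IEEEproof}[Proof of Theorem \ref{thm:mixed}(ii)]
Choose $U$ and $\sigma$ as in part (i), so that \eqref{eq:gamma} holds. As $\Yh$ is constant in phase 1,
\begin{align*}
J(X_a;Y_r)&=\Delta_1I_1(X_a;Y_r), & J(X_b;\Yh,O_a)&=\Delta_2I_2(X_b;\Yh,Y_a|Q),\\
J(X_a;O_b)&=\Delta_1I_1(X_a;Y_b), & J(Y_r;\Yh|O_a)&=\Delta_2I_2(Y_r;\Yh|Y_a,Q).
\end{align*}
The conditions of Theorem \ref{thm:mf} follow.
\end{IEEEproof}

\section{Gaussian Case}
\label{sec:gauss}

In \cite{KDMT} the regions are carried over to Gaussian noise by means of an extended Markov lemma. Our proofs need no such step. Suppose that the mutual informations involved are finite, as they are for inputs of finite power and a Gaussian test channel with positive noise variance. Read each ratio of probabilities as a Radon-Nikodym derivative. Its logarithm is integrable under the reference law, so Lemmas \ref{lem:test} and \ref{lem:plant} hold with the same proofs.

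To impose power limits $P_i$, discard phases with $\Delta_\ell=0$ and take input laws with $E|X_i|^2<P_i$ in each phase. A node whose word would exceed its limit sends zeros instead. In the unmodified system the transmitted words have the reference law under $P^*$, so they all meet the limits with probability tending to 1. Including this event in $G$ shows that the modified code is reliable. Gaussian inputs at full power are covered by scaling them down slightly, since the hypotheses are strict inequalities and are continuous in the scale.

\section{Conclusion}

The CF regions of \cite{KDMT} for both protocols follow from one code, in which the relay sends a single compression index and each terminal performs two threshold tests. The Marton sub-phase does not enlarge the TDBC region, because the constraints of that region already let both terminals recover the relay's whole description. In the mixed regions, superposition replaces Gel'fand-Pinsker coding.

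\appendix[Proof of Theorem \ref{thm:mf}]

\begin{IEEEproof}
Choose $\epsilon$ so that every inequality holds with slack greater than $3\epsilon$. Let $N:=\lceil2^{n\sigma}\rceil$, and write $\bar k$ for $k$ modulo $N$.

\emph{Random code generation:} Draw $\bQ$, $\bX_a(w)$, $\bX_b(w)$ and $\bYh(k)$ as in Theorem \ref{thm:cf}. For each message $w$ of $a$ and each residue $j$ modulo $N$, draw $\bU(w,j)$ from $p(\cdot|\bQ)$. For each $w$ and $k$, draw $\bX_r(w,k)$ from $p(\cdot|\bU(w,\bar k),\bQ)$. Each draw uses fresh randomness.

\emph{Encoding:} Terminal $t$ sends $\bX_t(W_t)$. The relay looks for a unique $w$ such that $\bX_a(w)$ passes against $\bY_r$, taking a fixed $w$ if this fails. It chooses $K$ with the likelihood encoder and sends $\bX_r(w,K)$.

\emph{Decoding:} Terminal $b$ looks for a unique $w$ such that $(\bX_a(w),\bU(w,j))$ passes against $\bO_b$ for some $j$. Terminal $a$ looks for a unique $k$ such that $(\bYh(k),\bX_r(W_a,k))$ passes against $\bO_a$, both unconditionally and given $\bU(W_a,\bar k)$. It then decodes $W_b$ as in Theorem \ref{thm:cf}.

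\emph{Error analysis:} Let the relay always send $\bX_r(W_a,K)$, and count a failure of its decoder as an error. This cannot lower the error probability, since the two systems agree whenever that decoder succeeds. As before, Lemma \ref{lem:plant} lets us work under $P^*$, conditionally on $(W_a,W_b,K)$.

The words with the true indices, together with $\bQ$ and the channel outputs, have the reference law. So the true candidates pass all their tests with probability tending to 1. The false candidates are of five kinds:
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
Node & False candidates & Number at most & Value of $J$ in the test\\
\hline
$r$ & $w\ne W_a$ & $2^{nR_a}$ & $J(X_a;Y_r)$\\
$b$ & $(w,j)$ with $w\ne W_a$ & $2^{nR_a}N$ & $J(X_a;O_b)+J(U;Y_b)$\\
$a$ & $k$ with $\bar k\ne\bar K$ & $M$ & $J(\Yh;O_a)+J(X_r;Y_a)$\\
$a$ & $k\ne K$ with $\bar k=\bar K$ & $M/N$ & $J(\Yh;O_a)+J(X_r;Y_a|U)$\\
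$a$ & $w\ne W_b$ & $2^{nR_b}$ & $J(X_b;\Yh,O_a)$\\
\hline
\end{tabular}
\end{center}
The sums in the last column arise because $X_a,\Yh$ occur only in the uplink and $U,X_r$ only in the downlink. In every row but the fourth, the candidate has its reference law given $\bQ$ and is conditionally independent of the sequences it is tested against. In the fourth row, its law given $(\bO_a,\bU(W_a,\bar K),\bQ)$ is $p(\cdot|\bU(W_a,\bar K),\bQ)$, and we use the conditional test. By Lemma \ref{lem:test}(b), each row contributes at most its number of candidates times $2^{-n(J-\epsilon)}$. Now
\[
2^{n\sigma}\le N\le2\cdot2^{n\sigma},\qquad M\le 2\cdot2^{n(J(\Yh;O_a)+J(Y_r;\Yh|O_a)+2\epsilon)},
\]
so the hypotheses make all five contributions tend to 0. The randomness is removed as in Theorem \ref{thm:cf}.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{CEG} T.~M. Cover and A.~El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~5, 1979.

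\bibitem{GP} S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, 1980.

\bibitem{KDMT} S.~J. Kim, N.~Devroye, P.~Mitran, and V.~Tarokh, ``Achievable rate regions for bi-directional relaying,'' arXiv:0808.0954, 2008. Journal version: ``Achievable rate regions and performance comparison of half duplex bi-directional relaying protocols,'' \emph{IEEE Trans. Inf. Theory}, Oct. 2011.

\bibitem{KS} G.~Kramer and S.~Shamai, ``Capacity for classes of broadcast channels with receiver side information,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2007, pp. 313--318.

\bibitem{LA} C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021; arXiv:1812.03616.

\bibitem{NNC} S.~H. Lim, Y.-H. Kim, A.~El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011; arXiv:1002.3188.

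\bibitem{LL} Y.~Liu and C.~T. Li, ``One-shot coding over general noisy networks,'' arXiv:2402.06021, 2024.

\bibitem{Marton} K.~Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~3, 1979.

\bibitem{Schnurr} C.~Schnurr, T.~J. Oechtering, and S.~Sta\'nczak, ``Achievable rates for the restricted half-duplex two-way relay channel,'' in \emph{Proc. 41st Asilomar Conf. Signals, Systems and Computers}, 2007.

\bibitem{Shannon} C.~E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Information and Control}, vol.~1, 1957.

\bibitem{SCP} E.~C. Song, P.~Cuff, and H.~V. Poor, ``The likelihood encoder for lossy compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, 2016; arXiv:1408.4522.

\bibitem{Tuncel} E.~Tuncel, ``Slepian-Wolf coding over broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, pp. 1469--1482, 2006.

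\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.

\bibitem{Zhong} P.~Zhong, A.~Abu Al Haija, and M.~Vu, ``On compress-forward without Wyner-Ziv binning for relay networks,'' arXiv:1111.2837, 2011.

\end{thebibliography}
\end{document}
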